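\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\ifrak}{\mathfrak{i}}
\newcommand{\lfrak}{\mathfrak{l}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
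\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\tfrak}{\mathfrak{t}}
\newcommand{\ufrak}{\mathfrak{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\metric}{\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\norm}[1]{\|#1\|}

\title[A short proof of the effective closing lemma]
{A short proof of the effective closing lemma for unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the effective closing lemma of Lindenstrauss, Margulis, Mohammadi,
Shah and Wieser from the Kleinbock--Margulis non-divergence theorem, applied to
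a lattice of integer matrices. For semisimple groups we obtain the original
statement with one of its two alternatives removed. For general perfect groups
the original statement is false unless one constant may depend on the given Lie
subalgebra. We give a counterexample and prove the corrected statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Effective results on unipotent flows usually begin by showing that the points of
a long orbit are spread out, unless there is an arithmetic reason why they are
not. Statements of this kind are called closing lemmas. They go back to the work
of Dani and Margulis on quadratic forms \cite{DM89}, and quantitative versions
are central to \cite{EMV} and \cite{LMW}.

A general closing lemma for arithmetic quotients was given by Lindenstrauss,
Margulis, Mohammadi, Shah and Wieser \cite{LMMSW}. It has been applied by Wieser
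\cite{Wieser} and by Lin \cite{Lin1,Lin2}, and it has a $p$-adic relative
\cite[\S7]{ELMW}. The proof in \cite{LMMSW} studies, at several scales, the
Zariski closure of the group generated by the lattice elements which record the
returns of the orbit. It needs height bounds for such groups and for their
Chevalley representations, a bound on their number of components, an effective
{\L}ojasiewicz inequality and a count of integer points in tori. It ends by
invoking the effective avoidance principle of \cite{LMMS}.

The proof given here needs none of these. Apart from textbook facts on algebraic
groups, it quotes the Remez inequality, quantitative non-divergence and
reduction theory, all of which are also used in \cite{LMMSW}. One caveat is
needed at the outset. For non-semisimple groups the main theorems of
\cite{LMMSW} are not correct exactly as stated, and what we prove in that case
is a corrected form; see Corollary~\ref{cor:original} and
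Proposition~\ref{prop:example}.

\medskip

We use the setting of \cite{LMMSW}. A connected $\Q$-subgroup of $\SL_N$ is
\emph{of class $\Hcal$} if its radical is unipotent. Such a group has no
nontrivial characters, and every connected perfect $\Q$-subgroup is of this
class. Fix $\G<\SL_N$ of class $\Hcal$, put $G=\G(\R)$ and $\gfrak=\Lie(G)$, and
let $\Gamma<G\cap\SL_N(\Z)$ be a lattice in $G$. We study the right action of
unipotent subgroups of $G$ on $X=\Gamma\backslash G$.

The question is the following. Suppose that many points of a long unipotent
orbit differ from one another by elements of moderate size, each of which nearly
normalizes a given subalgebra $\hfrak$. Must the orbit stay near a periodic
orbit of a proper subgroup? If $\hfrak$ is nearly an ideal, the assumption is
empty. We show that in all other cases the answer is yes.

\medskip

To state this precisely, give $\Mat_N(\R)$ the Hilbert--Schmidt norm and its
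exterior powers the induced norms. (Another Euclidean norm would only change the
constants.) Put $|g|=\max\{\norm{g},\norm{g^{-1}}\}$,
$\gfrak(\Z)=\gfrak\cap\Mat_N(\Z)$, and
\[
X_\tau=\{\Gamma g:\norm{\Ad(g)^{-1}y}\geq\tau
\text{ for all nonzero }y\in\gfrak(\Z)\}.
\]
A dot denotes the action of $G$ or $\gfrak$ in a representation; on exterior
powers of $\gfrak$ this is the adjoint action. For $\Mbf<\G$ of class $\Hcal$,
let $v_M$ be a primitive integral vector in the line
$\wedge^{\dim\Mbf}\Lie(\Mbf)$, with $v_M=1$ for the trivial group. Set
\[
\height(\Mbf)=\norm{v_M},\qquad \eta_M(g)=g^{-1}.v_M .
\]

A nonzero subspace $\hfrak\subset\gfrak$ determines the line
$\hat v_\hfrak=\wedge^{\dim\hfrak}\hfrak$, and $\metric$ denotes the angle
between two lines. If $v$ is a unit vector in $\hat v_\hfrak$, we define
\[
\nu(\hfrak)=\max\{\dist(y.v,\R v):y\in\gfrak,\ \norm{y}\leq1\}.
\]
For an orthonormal basis $(v_i)$ of $\hfrak$ one has
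$\dist(y.v,\R v)^2=\sum_i\dist([y,v_i],\hfrak)^2$. So $\nu$ is continuous on the
Grassmannian and vanishes exactly at the ideals.

First let $u_t=\exp(tz)$, where $z\in\gfrak$ is a nilpotent unit vector.

\begin{theorem}\label{thm:one}
There are $A_1=A_1(N)>1$ and $E=E(N,G,\Gamma)>0$ for which the following holds.
Take a nonzero subalgebra $\hfrak$ of $\gfrak$, a point $x=\Gamma g\in X_\tau$
with $0<\tau<1$, and numbers $T>R>E\tau^{-A_1}$. Assume that a measurable set
$\Ecal\subset[-T,T]$ satisfies:
\begin{enumerate}[(a)]
\item $|\Ecal|>TR^{-1/A_1}$;
\item whenever $s,t\in\Ecal$, some $h\in(gu_s)^{-1}\Gamma gu_t$ has
\[
\norm{h}\leq R^{1/A_1}\quad\text{and}\quad
\metric(h.\hat v_\hfrak,\hat v_\hfrak)\leq R^{-1}.
\]
\end{enumerate}
Then at least one of two things happens.
\begin{enumerate}[(1)]
\item Some nontrivial proper subgroup $\Mbf<\G$ of class $\Hcal$ satisfies
\[
\norm{\eta_M(gu_t)}\leq R\quad\text{and}\quad
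\norm{z\wedge\eta_M(gu_t)}\leq T^{-1/N}R\qquad(|t|\leq T).
\]
\item $\nu(\hfrak)<R^{-1/2}$.
\end{enumerate}
\end{theorem}

Now let $U=\exp(\ufrak)$ be any nontrivial unipotent subgroup of $G$, with the
Haar measure coming from Lebesgue measure on $\ufrak$. Choose a basis $\Bcal_U$
of $\ufrak$ made of unit vectors, and put
\[
B=\Big\{\sum_{z\in\Bcal_U}c_zz:|c_z|\leq1\Big\},\qquad B_U(e)=\exp(B).
\]
As in \cite{LMMS,LMMSW}, we are given an $\R$-diagonalizable expanding linear map
$\lambda$ of $\ufrak$ and an integer $k_0\geq1$ such that
\begin{equation}\label{eq:lambda}
\exp(\lambda^{k-k_0}B)\exp(\lambda^{k-1}B)\subset\exp(\lambda^kB)
\qquad(k>k_0).
\end{equation}
Write $\lambda_k(\exp Z)=\exp(\lambda^kZ)$. As in \cite{LMMSW}, constants may
depend on the data attached to $\lambda$. This has to include the exponent, since
$k$ alone does not determine the size of $\lambda^kB$.

\begin{theorem}\label{thm:main}
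There are $A_2=A_2(N,k_0)>1$ and $E=E(N,G,\Gamma,k_0,|\det\lambda|)>0$ for which
the following holds. Take a nonzero subalgebra $\hfrak$ of $\gfrak$, a point
$x=\Gamma g\in X_\tau$ with $0<\tau<1$, and $k\in\N$, $R>0$ with
$\euler^k>R>E\tau^{-A_2}$. Assume that a measurable set $\Ecal\subset B_U(e)$
satisfies:
\begin{enumerate}[(a)]
\item $|\Ecal|>R^{-1/A_2}$;
\item whenever $u,u'\in\Ecal$, some
$h\in(g\lambda_k(u))^{-1}\Gamma g\lambda_k(u')$ has
\[
\norm{h}\leq R^{1/A_2}\quad\text{and}\quad
\metric(h.\hat v_\hfrak,\hat v_\hfrak)\leq R^{-1}.
\]
\end{enumerate}
Then at least one of two things happens.
\begin{enumerate}[(1)]
\item Some nontrivial proper subgroup $\Mbf<\G$ of class $\Hcal$ satisfies, for
all $u\in B_U(e)$ and $z\in\Bcal_U$,
\[
\norm{\eta_M(g\lambda_k(u))}\leq R\quad\text{and}\quad
\norm{z\wedge\eta_M(g\lambda_k(u))}\leq\euler^{-k/A_2}R.
\]
\item $\nu(\hfrak)<R^{-1/2}$.
\end{enumerate}
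\end{theorem}

In \cite[Theorems~1.1 and~1.2]{LMMSW} the group $\G$ is perfect, and $\hfrak$ is
a proper subalgebra such that $\hfrak+\rad(\gfrak)$ is not a proper ideal. The
other hypotheses are those above. The conclusion there is that either (1) holds,
with weaker exponents, or $\ufrak$ is close to the Lie algebra of a proper normal
subgroup containing the radical.

\begin{corollary}\label{cor:original}
Let $\G$ and $\hfrak$ be as in the preceding paragraph.
\begin{enumerate}[(i)]
\item If $\hfrak\supset\rad(\gfrak)$, and in particular if $\G$ is semisimple,
then Theorems~1.1 and~1.2 of \cite{LMMSW} hold as stated.
\item In general $\nu(\hfrak)>0$, and those theorems hold with
$\max\{E,\nu(\hfrak)^{-2}\}$ in place of $E$.
\end{enumerate}
In both cases the first alternative always occurs.
\end{corollary}

The dependence on $\hfrak$ in (ii) cannot be removed: Proposition~\ref{prop:example}
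gives a counterexample in $\SL_2\ltimes\R^2$. Applications in which $\G$ is
semisimple, or $\hfrak$ is fixed in advance, are not affected.

\medskip

The idea of the proof is that (b) is already a statement about short vectors. The
elements of $\Gamma$ act on $\wedge^{\dim\hfrak}\Mat_N$ by integer matrices, and
the condition that a matrix preserve the line $\hat v_\hfrak$ is linear. So (b)
says that a polynomial family of lattices of matrices often contains a vector
which is short for a suitably weighted norm. The theorem of Kleinbock and
Margulis \cite{KM} then gives a rational subspace whose covolume is small along
the \emph{whole} orbit. We arrange that this subspace is not $G$-invariant, and
we find $\Mbf$ in its stabilizer.

Several ingredients are borrowed. Turning Diophantine inequalities into short
vectors by a change of norm is the method of \cite{KM}; non-divergence is used to
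prove an avoidance estimate in \cite[\S7]{KO}. Dividing by a subspace of least
covolume is familiar from Harder--Narasimhan filtrations \cite{Grayson,BS}.
Describing periodic orbits by integral vectors is the linearization method of
\cite{DM93}. Our passage from a bounded vector to a group of class $\Hcal$ plays
the role of \cite[Prop.~5.8]{LMMS}, although we prove it directly.

In \S\ref{sec:heights} we attach a group of class $\Hcal$ to an integral vector
and bound its height. In \S\ref{sec:ideals} we compare the two hypotheses on
$\hfrak$, deduce Corollary~\ref{cor:original} and give the counterexample. The
theorems are proved in \S\ref{sec:proof}, which does not use \S\ref{sec:ideals}.

\subsection*{Conventions}
The letter $Q$ denotes a real parameter which exceeds a constant depending on
$N$, $G$ and $\Gamma$. Following \cite{LMMSW}, we write $\star$ for a positive
exponent depending only on $N$, possibly different at each occurrence.
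Multiplicative constants are absorbed into $Q^\star$.

\section{Heights of stabilizers}\label{sec:heights}

We begin with a standard fact from linear algebra; compare \cite[\S13.4]{EMV}.

\begin{lemma}\label{lem:cramer}
Let $L$ be an integer matrix with entries of absolute value at most $Q$, whose
numbers of rows and columns are bounded in terms of $N$. Then $\ker L$ has a
basis of integral vectors of norm at most $Q^\star$, and
$\dist(y,\ker L)\leq Q^\star\norm{Ly}$ for every real vector $y$.
\end{lemma}

\begin{proof}
Choose an invertible square submatrix of maximal size. The corresponding rows of
$L$ define $\ker L$. Its determinant is a nonzero integer of size at most
$Q^\star$, so solving for the corresponding unknowns by Cramer's rule gives both
claims.
\end{proof}

Let $\SL_N$ act on $\R^n$ by a representation given by polynomials with integer
coefficients. We shall use only finitely many such representations, determined
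by $N$, so we suppress the dependence on this choice. For $w\in\Z^n$ let $\Lbf$
be the identity component of the stabilizer of $w$ in $\G$, and put
\[
\Mbf_w=[\Lbf,\Lbf]\,\mathrm{R}_u(\Lbf),
\]
where $\mathrm{R}_u$ is the unipotent radical. This group is of class $\Hcal$, it
fixes $w$, and $\Mbf_{\gamma.w}=\gamma\Mbf_w\gamma^{-1}$ for $\gamma\in\Gamma$.

\begin{proposition}\label{prop:stabilizer}
If $\norm{w}\leq Q$, then $\height(\Mbf_w)\leq Q^\star$. Moreover, every
nilpotent $z\in\gfrak$ with $\norm{z}\leq Q$ satisfies
\[
\norm{z\wedge v_{M_w}}\leq Q^\star\norm{z.w}^{1/N}.
\]
\end{proposition}

\begin{proof}
The Levi decomposition of $\Lbf$ gives
$\lfrak=\sfrak\oplus\tfrak\oplus\nfrak$ for its Lie algebra. Here $\sfrak$ is
semisimple, $\tfrak$ is the Lie algebra of a torus and commutes with $\sfrak$,
and $\nfrak=\Lie(\mathrm{R}_u(\Lbf))$. The Lie algebra of $\Mbf_w$ is
$\mfrak=\sfrak\oplus\nfrak$, and the radical of $\lfrak$ is
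$\rfrak=\tfrak\oplus\nfrak$.

Consider the form $\tr(yy')$ on $\lfrak$. The ideal $\nfrak$ is orthogonal to
$\lfrak$, because it acts by zero on the composition factors of $\C^N$. Also
$\sfrak=[\sfrak,\sfrak]$ is orthogonal to $\tfrak$. The form is nondegenerate on
$\sfrak$ by Cartan's criterion. It is nondegenerate on $\tfrak$ because, after
conjugation, $\tfrak\otimes\C$ is spanned by integral diagonal matrices. As
$\sfrak\subset[\lfrak,\lfrak]\subset\mfrak$, we obtain
\[
\lfrak=\{y\in\gfrak:y.w=0\},\qquad
\rfrak=\lfrak\cap[\lfrak,\lfrak]^\perp,\qquad
\mfrak=\lfrak\cap\rfrak^\perp .
\]
Apply Lemma~\ref{lem:cramer} to these three linear systems in turn, using
coordinates in a fixed basis of $\gfrak(\Z)$. Each of $\lfrak$, $\rfrak$,
$\mfrak$ then has a basis of integral vectors of norm at most $Q^\star$. In
particular $\height(\Mbf_w)\leq Q^\star$. If $(r_j)$ is this basis of $\rfrak$,
then $\mfrak$ is defined in $\gfrak$ by
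\begin{equation}\label{eq:m}
y.w=0,\qquad \tr(yr_j)=0\quad\text{for all }j.
\end{equation}

Put $\epsilon=\norm{z.w}$, so that $\epsilon\leq Q^\star$, and let $z'$ be the
point of $\lfrak$ nearest to $z$. By Lemma~\ref{lem:cramer},
$\norm{z-z'}\leq Q^\star\epsilon$. Since $z^N=0$, we get
$\norm{(z')^N}\leq Q^\star\epsilon$. Hence all eigenvalues of $z'$ have modulus
at most $Q^\star\epsilon^{1/N}$. The Lie algebra $\R z'+\rfrak$ is solvable, so
it can be triangularized over $\C$. Therefore
$|\tr(z'r_j)|\leq Q^\star\epsilon^{1/N}$ for all $j$.

Lemma~\ref{lem:cramer}, applied to \eqref{eq:m} and $y=z'$, now gives
$\dist(z',\mfrak)\leq Q^\star\epsilon^{1/N}$, and the same bound follows for $z$.
Finally, $\norm{z\wedge v_{M_w}}=\dist(z,\mfrak)\height(\Mbf_w)$.
\end{proof}

\section{Lie algebras close to ideals}\label{sec:ideals}

In a semisimple Lie algebra, ideals are isolated among subalgebras. This is
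\cite[Lemma~3.3]{LMMSW}. We need only a qualitative form, which follows from
compactness.

\begin{lemma}\label{lem:isolated}
There is $c=c(G)>0$ such that $\nu(\hfrak)\geq c$ for every subalgebra
$\hfrak\supset\rad(\gfrak)$ which is not an ideal.
\end{lemma}

\begin{proof}
Otherwise a sequence $\hfrak_j$ of such subalgebras converges to an ideal
$\ifrak$. All of them contain the radical, so we may divide by it and assume that
$\gfrak$ is semisimple. Write $\gfrak=\ifrak\oplus\ifrak'$ with $\ifrak'$ an
ideal. For large $j$, the space $\hfrak_j$ is the graph of a linear map
$\phi_j\colon\ifrak\to\ifrak'$, and $\phi_j\to0$. Since $\hfrak_j$ is a
subalgebra, $\phi_j([y,y'])=[\phi_j(y),\phi_j(y')]$. As $\ifrak=[\ifrak,\ifrak]$,
this gives $\norm{\phi_j}\leq C\norm{\phi_j}^2$ with $C$ independent of $j$. So
$\hfrak_j=\ifrak$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
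Suppose that $\hfrak$ is an ideal. Then so is $\hfrak+\rad(\gfrak)$, which must
therefore equal $\gfrak$. So $\gfrak/\hfrak$ is both solvable and perfect, and
$\hfrak=\gfrak$, which is excluded. Thus $\nu(\hfrak)>0$.

If $R>\nu(\hfrak)^{-2}$, then option (2) in Theorems~\ref{thm:one}
and~\ref{thm:main} is impossible. This proves (ii). Part (i) follows from (ii) and
Lemma~\ref{lem:isolated}.
\end{proof}

Lemma~\ref{lem:isolated} fails for subalgebras that do not contain the radical,
and this leads to the counterexample. Write $e_{ij}$ for the elementary matrices.

\begin{proposition}\label{prop:example}
Let $\G=\SL_2\ltimes\mathbf{G}_a^2<\SL_3$, $\Gamma=\G(\Z)$ and $z=e_{12}$. There
is a point $x=\Gamma g$ with the following property. Given $A_1,A'>1$, for every
large $R$ there is a subalgebra $\hfrak$ such that $\hfrak+\rad(\gfrak)$ is not
an ideal and, for every large $T$:
\begin{enumerate}[(i)]
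\item some set $\Ecal$ satisfies (a) and (b) of Theorem~\ref{thm:one};
\item no nontrivial proper $\Mbf<\G$ of class $\Hcal$ has both
$\norm{\eta_M(g)}\leq R^{A'}$ and
$\norm{z\wedge\eta_M(g)}\leq T^{-1/A'}R^{A'}$;
\item no proper normal $\Mbf\lhd\G$ of class $\Hcal$ containing the radical has
$\norm{z\wedge v_M}\leq R^{-1/A'}$.
\end{enumerate}
\end{proposition}

The group $\G$ is perfect, and (ii) and (iii) rule out the two alternatives of
\cite[Theorem~1.1]{LMMSW}. Taking $\lambda=2$, $k_0=1$ and $T=2^k$, we see that
the same example contradicts \cite[Theorem~1.2]{LMMSW}.

\begin{proof}
For $0\leq\epsilon\leq1$ let $\hfrak_\epsilon$ be spanned by
\[
p=e_{23}+\epsilon(e_{11}-e_{22}),\qquad q=e_{13}-\epsilon e_{12}.
\]
Since $[p,q]=2\epsilon q$, this is a subalgebra. We have $\hfrak_0=\rad(\gfrak)$.
For $\epsilon>0$ the image of $\hfrak_\epsilon$ in $\mathfrak{sl}_2$ is a Borel
subalgebra, so $\hfrak_\epsilon+\rad(\gfrak)$ is not an ideal.

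The conjugates of $z$ span $\gfrak$. Hence for each of the countably many proper
$\Mbf<\G$ of class $\Hcal$, the equation $z\wedge\eta_M(g)=0$ defines a proper
subvariety of $G$. Choose $g$ outside all of them.

By non-divergence (Lemma~\ref{lem:returns} below, with $Q$ fixed) there is a
compact $K\subset G$ such that, for every $T$, the set
$\Ecal=\{t\in[-T,T]:gu_t\in\Gamma K\}$ has measure at least $T$. For
$s,t\in\Ecal$ the set $(gu_s)^{-1}\Gamma gu_t$ contains some $h\in K^{-1}K$.
Since $G$ fixes $\hat v_{\hfrak_0}$, we have
$\metric(h.\hat v_{\hfrak_\epsilon},\hat v_{\hfrak_\epsilon})\leq C\epsilon$, with
$C\geq1$ depending only on $K$. So (i) holds for large $R$ with
$\hfrak=\hfrak_\epsilon$ and $\epsilon=1/(CR)$.

Only finitely many $\Mbf$ have $\norm{\eta_M(g)}\leq R^{A'}$, and
$z\wedge\eta_M(g)\neq0$ for each proper one. This gives (ii) for large $T$. The
only candidate in (iii) is the radical, for which $\norm{z\wedge v_M}=1$.
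\end{proof}

The step of \cite{LMMSW} that fails here is in the proof of Proposition~3.4. Two
nearby subspaces of $\gfrak$ are there taken to have nearby images in
$\gfrak/\rad(\gfrak)$, whereas the images of $\hfrak_\epsilon$ and $\hfrak_0$ have
dimensions $2$ and $0$.

Since $[e_{21},p]=2\epsilon e_{21}$, the example has $\nu(\hfrak)\geq1/(CR)$. So
the bound $R^{-1/2}$ in option (2) of our theorems cannot be replaced by
$o(R^{-1})$. The proof below allows $R^{-1+\theta}$ for any fixed $\theta>0$, with
constants depending on $\theta$.

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:main}}\label{sec:proof}

Both theorems follow from one statement. Let $\Omega\subset\ufrak$ be a closed
parallelepiped of positive measure centered at $0$. Call a measurable subset of
$\Omega$ \emph{large} if its measure is at least $|\Omega|/Q$. Given
$x=\Gamma g$, write
\[
a(Z)=g\exp(Z)\qquad(Z\in\ufrak).
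\]
In each representation that we use, $a(Z)^{-1}$ acts by a polynomial in $Z$ whose
degree is bounded in terms of $N$.

\begin{proposition}\label{prop:main}
There is $A\geq N$, depending only on $N$, with the following property. Let
$x=\Gamma g\in X_{1/Q}$, $T\geq Q^A$ and $\nu(\hfrak)>0$. Assume:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There is a large set $\Ecal$ such that, for all $Z,Z'\in\Ecal$,
some $h\in a(Z)^{-1}\Gamma a(Z')$ has $\norm{h}\leq Q$ and
$\metric(h.\hat v_\hfrak,\hat v_\hfrak)\leq Q^{-A}\nu(\hfrak)$.
\item\label{A2} There is a large set $\Ical$ such that
$\exp(Z)\exp(tz)\in\exp(\Omega)$ for all $Z\in\Ical$, $z\in\Bcal_U$ and
$|t|\leq T$.
\end{enumerate}
Then some nontrivial proper $\Mbf<\G$ of class $\Hcal$ satisfies, for all
$Z\in\Omega$ and $z\in\Bcal_U$,
\[
\norm{\eta_M(a(Z))}\leq Q^A,\qquad
\norm{z\wedge\eta_M(a(Z))}\leq Q^AT^{-1/N}.
\]
\end{proposition}

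In the proof, the exponents $\star$ never depend on $A$.

\subsection{Polynomial maps and returns to a compact set}

We quote three results.

\begin{theorem}[Remez inequality, \cite{BG}]\label{thm:remez}
Let $\Omega\subset\R^m$ be a convex body and let $S\subset\Omega$ have positive
measure. Every polynomial map $f$ of degree at most $D$ from $\R^m$ to a
Euclidean space satisfies
\[
\sup_\Omega\norm{f}\leq\big(4m|\Omega|/|S|\big)^D\sup_S\norm{f}.
\]
\end{theorem}

The vector-valued form follows from the scalar one by composing with linear
functionals.

\begin{theorem}[{\cite[Theorem~5.2]{KM}}]\label{thm:KM}
Given $m,n,D$, there are $C,\alpha>0$ with the following property. Let $\Lambda$
be a lattice in a Euclidean space $\Wcal$ of dimension at most $n$, let
$\varphi\colon\R^m\to\GL(\Wcal)$ be a polynomial map of degree at most $D$, and
let $\Omega\subset\R^m$ be a parallelepiped. Suppose that
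\[
\sup_{Z\in\Omega}\operatorname{covol}(\varphi(Z)\Delta)\geq1
\]
for every nonzero primitive subgroup $\Delta\subset\Lambda$, the covolume being
taken in the real span. Then for all $\epsilon>0$,
\[
\big|\{Z\in\Omega:\varphi(Z)\Lambda\text{ has a nonzero vector of norm}
\leq\epsilon\}\big|\leq C\epsilon^\alpha|\Omega|.
\]
\end{theorem}

The statement in \cite{KM} concerns balls and $(C,\alpha)$-good functions. To get
the form above, map $\Omega$ affinely onto a cube and use the circumscribed ball;
polynomials are good by Theorem~\ref{thm:remez}. It matters that $\varphi$ need
not be unimodular, and that $C$ and $\alpha$ depend neither on $\Lambda$ nor on
the Euclidean structure.

\begin{theorem}[Reduction theory, {\cite[Lemma~2.8]{LMMS}}]\label{thm:reduction}
There are $F=F(N)$ and $E_0=E_0(G,\Gamma)$ such that, for $0<\tau<1$, every point
of $X_\tau$ has a representative $g\in G$ with $|g|\leq E_0\tau^{-F}$.
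\end{theorem}

The last two results combine in the usual way.

\begin{lemma}\label{lem:returns}
Let $x=\Gamma g\in X_{1/Q}$. For all $Z\in\Omega$ outside a set of measure at most
$|\Omega|/(2Q)$, there is $\gamma\in\Gamma$ with $|\gamma a(Z)|\leq Q^\star$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:reduction} we may assume $|g|\leq Q^\star$. Let
$c\leq Q^\star$ be the operator norm of $\Ad(g)$, and put
$\varphi(Z)=c\,\Ad(a(Z))^{-1}$. Then $\varphi(0)$ contracts no vector, so the
hypothesis of Theorem~\ref{thm:KM} holds for $\Lambda=\gfrak(\Z)$. Choose
$\epsilon=Q^{-\star}$ with $C\epsilon^\alpha\leq1/(2Q)$. Outside a set of the
stated measure we get $\Gamma a(Z)\in X_{\epsilon/c}$, and
Theorem~\ref{thm:reduction} applies again.
\end{proof}

\subsection{An integral vector with a bounded orbit}

This is the main step. Put $V=\wedge^{\dim\hfrak}\Mat_N(\R)$, and let $\rho$ be
the representation of $\SL_N$ on $V$ induced by conjugation. Let
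$\Wcal=\End(V)$ and $n=\dim\Wcal$. We give $\Wcal$ the Hilbert--Schmidt norm, the
lattice $\Lambda$ of integer matrices, and the action $h.Y=\rho(h)Y$.

\begin{lemma}\label{lem:vector}
Let $x\in X_{1/Q}$ and $\nu(\hfrak)>0$, and assume \ref{A1} with $A$ large enough
in terms of $N$. Then some exterior power of $\Wcal$ contains an integral vector
$w$, not fixed by $G$, such that
\[
\norm{a(Z)^{-1}.w}\leq Q^\star\qquad(Z\in\Omega).
\]
\end{lemma}

\begin{proof}
\textsc{Step 1: Short vectors.}
Put $\delta=Q^{-A}\nu(\hfrak)$. Let $v$ be a unit vector in $\hat v_\hfrak$, and
let $\pi$ be the orthogonal projection of $V$ onto $v^\perp$. By
Lemma~\ref{lem:returns} there are $Z_0\in\Ecal$ and $g_0\in\Gamma a(Z_0)$ with
$|g_0|\leq Q^\star$. Define a linear map
\[
\Phi\colon\Wcal\to V,\qquad \Phi(Y)=\pi(Y\rho(g_0)v).
\]
For $Z\in\Ecal$, write the element given by \ref{A1} for the pair $(Z,Z_0)$ as
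$h=a(Z)^{-1}\gamma_Zg_0$ with $\gamma_Z\in\Gamma$. The vector
\[
Y_Z=a(Z)^{-1}.\rho(\gamma_Z)=\rho(hg_0^{-1})
\]
lies in $a(Z)^{-1}.\Lambda$ and satisfies
\[
\norm{Y_Z}\leq Q^\star,\qquad
\norm{\Phi(Y_Z)}=\norm{\pi(h.v)}\leq Q^\star\delta .
\]
Choose $\epsilon=Q^{-\star}$ with $C\epsilon^\alpha<1/Q$, where $C,\alpha$ come
from Theorem~\ref{thm:KM}. Then choose $\kappa=Q^{-\star}$ so small that the
Euclidean norm
\[
\norm{Y}_\Phi=\kappa\big(\norm{Y}^2+\delta^{-2}\norm{\Phi(Y)}^2\big)^{1/2}
\]
satisfies $\norm{Y_Z}_\Phi\leq\epsilon$ for all $Z\in\Ecal$.

Extend $\norm{\cdot}_\Phi$ to exterior powers. Let $W\subset\Wcal$ be a subspace of
dimension $r$, and let $s_1,\dots,s_r$ be the singular values of $\Phi|_W$. For
$\xi\in\wedge^rW$, diagonalizing the two quadratic forms on $W$ gives
\begin{equation}\label{eq:covol}
\norm{\xi}_\Phi=\kappa^r\norm{\xi}\prod_i(1+\delta^{-2}s_i^2)^{1/2}
\geq\kappa^n\norm{\xi}\max\{1,\delta^{-1}\norm{\Phi|_W}\},
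\end{equation}
where $\norm{\Phi|_W}$ is the operator norm with respect to $\norm{\cdot}$.

\textsc{Step 2: The best invariant subspace.}
For a rational subspace $W$, let $w_W$ be the wedge product of a basis of
$W\cap\Lambda$, with $w_{\{0\}}=1$. Thus $\norm{w_W}\geq1$. As $\G$ has no
nontrivial characters, $W$ is $G$-invariant if and only if $G$ fixes $w_W$.

Among the $G$-invariant rational subspaces, including $\{0\}$, choose $W_0$ with
$\norm{w_{W_0}}_\Phi$ minimal. The minimum exists by discreteness and is at most
$1$. So \eqref{eq:covol} gives
\[
\norm{\Phi|_{W_0}}\leq\kappa^{-n}\delta\leq Q^\star\delta .
\]

We claim that no $Y_Z$ lies in $W_0$. Otherwise, as $Y_Z\in\rho(G)$, invariance
gives $\rho(G)\subset W_0$. For $y\in\gfrak$ with $\norm{y}\leq1$, the space $W_0$
then contains
\[
Y=\frac{d}{dt}\Big|_{t=0}\rho(\exp(ty)g_0^{-1}).
\]
This vector has $\norm{Y}\leq Q^\star$ and $\Phi(Y)=\pi(y.v)$. Taking the maximum
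over $y$, we get $\nu(\hfrak)\leq Q^\star\delta=Q^{\star-A}\nu(\hfrak)$. This is
false for large $A$, which proves the claim.

\textsc{Step 3: Non-divergence in the quotient.}
Give $\Wcal/W_0$ the quotient norm of $\norm{\cdot}_\Phi$ and the lattice
$\bar\Lambda$ which is the image of $\Lambda$. Let $\varphi(Z)$ be the action of
$a(Z)^{-1}$ on $\Wcal/W_0$. For each $Z\in\Ecal$, the image of $Y_Z$ is a nonzero
vector of $\varphi(Z)\bar\Lambda$ of norm at most $\epsilon$. Since
$|\Ecal|>C\epsilon^\alpha|\Omega|$, the hypothesis of Theorem~\ref{thm:KM} must
fail for some nonzero primitive $\Delta\subset\bar\Lambda$.

This $\Delta$ is the image of $W\cap\Lambda$ for a rational subspace
$W\supsetneq W_0$. Because $G$ fixes $w_{W_0}$, the covolume of $\varphi(Z)\Delta$
is $\norm{a(Z)^{-1}.w_W}_\Phi/\norm{w_{W_0}}_\Phi$. Hence
\[
\norm{a(Z)^{-1}.w_W}_\Phi<\norm{w_{W_0}}_\Phi\leq1\qquad(Z\in\Omega).
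\]
If $G$ fixed $w_W$, this would contradict the minimality of $W_0$. So $w=w_W$ is
not fixed, and \eqref{eq:covol} gives
$\norm{a(Z)^{-1}.w}\leq\kappa^{-n}\leq Q^\star$ on $\Omega$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Take $w$ from Lemma~\ref{lem:vector} and put $\Mbf=\Mbf_w$. This group is proper,
since it fixes $w$ and $G$ does not.

Let $Z\in\Ical$ and $z\in\Bcal_U$. By \ref{A2}, the polynomial
$t\mapsto\exp(-tz)a(Z)^{-1}.w$ is bounded by $Q^\star$ on $[-T,T]$. Its degree is
bounded in terms of $N$, so its linear coefficient satisfies
\[
\norm{z.(a(Z)^{-1}.w)}\leq Q^\star/T .
\]

By Lemma~\ref{lem:returns}, for $Z$ in a subset of $\Ical$ of measure at least
$|\Omega|/(2Q)$ there is $\gamma\in\Gamma$ such that $g_1=\gamma a(Z)$ has
$|g_1|\leq Q^\star$. For such $Z$ put
\[
w_1=\gamma.w=g_1.(a(Z)^{-1}.w),\qquad z_1=\Ad(g_1)z .
\]
Then $w_1$ is integral and $z_1$ is nilpotent. Both have norm at most $Q^\star$,
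and $\norm{z_1.w_1}\leq Q^\star/T$. Since $\Mbf_{w_1}=\gamma\Mbf\gamma^{-1}$, we
have
\[
\eta_M(a(Z))=\pm g_1^{-1}.v_{M_{w_1}},\qquad
z\wedge\eta_M(a(Z))=\pm g_1^{-1}.(z_1\wedge v_{M_{w_1}}).
\]
Proposition~\ref{prop:stabilizer}, with a power of $Q$ in place of $Q$, gives
\begin{equation}\label{eq:final}
\norm{\eta_M(a(Z))}\leq Q^\star,\qquad
\norm{z\wedge\eta_M(a(Z))}\leq Q^\star T^{-1/N}.
\end{equation}
Both vectors are polynomials in $Z$ of bounded degree. By
Theorem~\ref{thm:remez}, \eqref{eq:final} therefore holds on all of $\Omega$, with
larger exponents $\star$.

If $\Mbf$ were trivial, the second inequality would give
$1=\norm{z}\leq Q^{\star-A/N}$. For large $A$ this is false, and \eqref{eq:final}
implies the stated bounds. \qed

\subsection{Choice of parameters}

In both proofs we assume $\nu(\hfrak)\geq R^{-1/2}$ and establish option (1).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
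The inclusion \eqref{eq:lambda} gives $B\subset\lambda B$, because its first
factor contains the identity. Applied to $\exp(Z)\exp(Z)=\exp(2Z)$, it then gives
$2B\subset\lambda^{k_0}B$. Put
\[
\Omega=\lambda^kB,\qquad \Ical=\lambda^{k-1}B,\qquad T=\euler^{k/(2k_0)},
\qquad Q=R^{1/(2k_0A)},\qquad A_2=4k_0A.
\]
Then $R^{1/A_2}=Q^{1/2}$ and $Q^A\leq\min\{T,R^{1/2}\}$. The assumption
$\euler^k>R>E\tau^{-A_2}$ ensures that $x\in X_{1/Q}$, and that $Q$ and $k$ are as
large as we wish once $E$ is large.

For large $k$ we have $T\leq2^{\lfloor k/k_0\rfloor-1}$, and so
$TB\subset\lambda^{k-k_0}B$. Taking inverses in \eqref{eq:lambda}, we obtain
$\exp(\Ical)\exp(TB)\subset\exp(\Omega)$. As
$|\Ical|=|\Omega|/|\det\lambda|\geq|\Omega|/Q$, this proves \ref{A2}.

Since $|B|\leq2^{\dim\ufrak}\leq Q^{1/2}$, the set $\lambda^k(\log\Ecal)$ is large
by (a). Since $R^{-1}\leq Q^{-A}\nu(\hfrak)$, it satisfies \ref{A1} by (b).
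Proposition~\ref{prop:main} now gives option (1), because $Q^A\leq R$ and
$T^{-1/N}\leq\euler^{-k/A_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $\Omega=[-T,T]z$, $\Ical=\frac12\Omega$, $Q=R^{1/(2A)}$ and $A_1=4A$. For
large $E$, the set $\Ecal z$ satisfies \ref{A1} as above, and \ref{A2} holds with
$T/2\geq Q^A$ in place of $T$. Proposition~\ref{prop:main} gives option (1),
because $2^{1/N}Q^A\leq R$.
\end{proof}

\end{document}
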